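\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cd}{c^\dagger}
\newcommand{\pd}{p^\dagger}
\newcommand{\mf}{\mathrm{mf}}

\title{Travelling wave selection in the agent-based model behind a negative nonlinear diffusion-reaction equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lattice model of isolated and grouped agents is commonly described by a diffusion-reaction equation whose diffusivity changes sign. We determine the travelling wave of the stochastic model itself. When isolated agents have a positive net growth rate, the model has a unique, globally attracting stochastic travelling wave. As the lattice spacing tends to zero, its speed and shape converge to those of the slowest wave of a different, explicit equation with positive diffusivity. In the negative diffusion regime with logistic kinetics, this confirms the predicted speed $c^*=2\sqrt{\lambda D_i}$ and rules out the predicted shape. We also determine the limiting speed for Allee kinetics.
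\end{abstract}

\section{Introduction}

Models of cell invasion often begin with rules for individuals on a lattice. These rules are turned into a partial differential equation (PDE) by the mean-field assumption that neighbouring sites are independent. The speed and shape of a travelling wave of the PDE are then read as predictions for the population. When individuals adhere to each other, this procedure can give a negative diffusivity \citep{AS09}, and simulations show that the neglected correlations matter \citep{JSB12}.

We consider the model of \citet{JBMS17}, in continuous time. Each site $x_j=\eps j$, with $j\in\Z$ and $0<\eps\le1$, is occupied ($\eta_j=1$) or vacant ($\eta_j=0$). An agent is \emph{isolated} if both neighbouring sites are vacant, and \emph{grouped} otherwise.
\begin{itemize}
\item An agent jumps to each vacant neighbouring site at rate $\eps^{-2}D_i$ if it is isolated, and $\eps^{-2}D_g$ if it is grouped.
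\item It places a daughter on each vacant neighbouring site at rate $\lambda_i/2$ or $\lambda_g/2$, respectively.
\item Isolated agents die at rate $K_i$. As in \citet{LHMS20,LHSW21}, grouped agents do not die.
\end{itemize}
Throughout, $D_i,D_g,\lambda_g>0$ and $\lambda_i,K_i\ge0$. We write
\[
\theta=D_g/D_i,\qquad \kappa=\lambda_i-K_i .
\]
The mean-field equation is $u_t=\Phi_\mf(u)_{xx}+R_\mf(u)$, where
\begin{equation}\label{mf}
\Phi_\mf(u)=D_gu+(D_i-D_g)u(1-u)^2,\qquad
R_\mf(u)=\lambda_gu(1-u)+(\kappa-\lambda_g)u(1-u)^2 .
\end{equation}
Its diffusivity $\Phi_\mf'$ is negative on an interval when $D_i>4D_g$.

For \emph{logistic kinetics}, meaning $\lambda_i=\lambda_g=\lambda$ and $K_i=0$, \citet{LHMS20} showed that the mean-field equation with $D_i>4D_g$ has monotone travelling waves for all speeds $c\ge c^*:=2\sqrt{\lambda D_i}$; see also \citet{FMP09}. They left the stability of these waves open, and predicted that the agents spread at a speed of at least $c^*$. For $\kappa<0$ there are shock-fronted waves, whose speed depends on the regularisation or jump condition that is chosen \citep{LHSW21,BCM26}. Since the mean-field equation is ill-posed, these results do not decide whether the agents form a wave, how fast it moves, or what it looks like.

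The answer involves a different equation. Let
\begin{equation}\label{U}
N(s)=\theta+(1-\theta)(1-s)^2,\qquad U(s)=\frac{\theta s}{N(s)}.
\end{equation}
Since $U'=\theta(1-(1-\theta)s^2)/N^2>0$, the map $U:[0,1]\to[0,1]$ has a smooth inverse $s=s(u)$. It will turn out that $s(u)$ is the probability that a given neighbour of an agent is occupied when the local density is $u$. Replacing $1-u$ by $1-s(u)$ in \eqref{mf} gives
\begin{equation}\label{pde}
u_t=\Phi(u)_{xx}+R(u),\qquad \Phi(u)=D_gs,\qquad
R(u)=u(1-s)\bigl(\lambda_gs+\kappa(1-s)\bigr).
\end{equation}
The diffusivity of \eqref{pde} is positive for all parameter values:
\[
D(u):=\Phi'(u)=\frac{D_iN(s)^2}{1-(1-\theta)s^2}.
\]
Let $\cd$ be the smallest speed for which \eqref{pde} has a decreasing travelling wave from $1$ to $0$, and let $\hat u$ be its profile. We fix the translate by $\int(\hat u-1_{x<0})\,dx=0$.

A configuration is a \emph{front} if all sites far to the left are occupied and all sites far to the right are vacant. We identify it with the function $\eta(x)=\eta_j$ on $[x_j,x_{j+1})$. We write $x_+$ for the position of the rightmost agent, $x_-$ for that of the leftmost vacancy, and
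\[
X=\int_\R(\eta(x)-1_{x<0})\,dx,\qquad\text{so that}\qquad x_-\le X\le x_++\eps .
\]
Our main result is the following.

\begin{theorem}\label{T1}
Let $\kappa>0$.
\begin{enumerate}
\item[(i)] For every $\eps$, the process on fronts modulo translations has a unique stationary distribution $\pi_\eps$, and converges to it in total variation from every front. There is a constant $c_\eps$ such that $x_\pm(t)/t\to c_\eps$ almost surely.
\item[(ii)] $c_\eps\to\cd$ as $\eps\to0$.
\item[(iii)] For every $\delta>0$,
\[
\lim_{\eps\to0}\pi_\eps\left(\sup_{y<z}\left|\int_y^z\bigl(\eta(x+X)-\hat u(x)\bigr)dx\right|>\delta\right)=0 .
\]
\item[(iv)] For logistic kinetics and $D_g\le\frac32D_i$, in particular for $D_i>4D_g$, we have $\cd=c^*$. If moreover $D_g<D_i$, then $\hat u$ is not a mean-field wave of speed $c^*$.
\end{enumerate}
\end{theorem}

The limiting speed can be found without any condition on $\kappa$.

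\begin{theorem}\label{T2}
Let $\kappa\in\R$ and $\delta>0$. For all sufficiently small $\eps$ and every initial front, almost surely
\[
\cd-\delta\le\liminf_{t\to\infty}\frac{x_-(t)}t\le\limsup_{t\to\infty}\frac{x_+(t)}t\le\cd+\delta .
\]
\end{theorem}

Both theorems let $t\to\infty$ before $\eps\to0$, so they do not follow from a continuum limit on bounded time intervals. The closest earlier result is the microscopic selection principle of \citet{BCDFLS86}. For logistic kinetics and $D_i=D_g$, they obtained a unique stationary front and the convergence of its speed, but not of its shape. In that case the movement is a stirring and the process preserves order. For $D_i\ne D_g$ the duality with random walks is lost, the usual coupling does not preserve order, and the equilibria are not product measures.

Convergence of the stationary shape is known as a \emph{strong selection principle}. It was proved by \citet{T23} for a Fleming--Viot system and by \citet{BT24} for branching Brownian motion with selection. To our knowledge, part (iii) is new even for $D_i=D_g$. We borrow from \citet{BT24} the idea of writing the speed as a stationary expectation and combining this with the steepness of the slowest wave, a property that goes back to \citet{KPP37}.

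On bounded time intervals more is known. \citet{DFL86} derived reaction-diffusion equations from stirred systems. \citet{Y90} classified the stationary probability measures of the present movement rule. \citet{FHU91} proved the continuum limit on a ring, without births and deaths, for a class of models that contains this rule. The positivity of the true diffusivity is therefore implicit in their work. \citet{FMST22a,FMST22b} derived interface motion for related systems with bistable kinetics, in joint limits of lattice size and reaction strength.

In Section~\ref{S2} we derive \eqref{pde} for arbitrary initial fronts, and in Section~\ref{S3} we study its phase plane. We prove Theorem~\ref{T2} in Section~\ref{S4}. The key step there is to show that agents far ahead of the wave, and vacancies far behind it, rarely meet. We prove Theorem~\ref{T1} in Section~\ref{S5}, and discuss consequences and open problems in Section~\ref{S6}.

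\begin{remark}
The theorems concern the Markov process. The discrete conservation statement in \citet{LHMS20} already contains the independence assumption, and we make no claim about its solutions.
\end{remark}

\section{The continuum limit}\label{S2}

\subsection{Two identities}

Write $\zeta_j=1-\eta_j$ and $I_j=\zeta_{j-1}\eta_j\zeta_{j+1}$. Let $\tau_j$ be the shift by $j$ sites, and put $\psi_j=\psi(x_j)$ for functions $\psi$ on $\R$. A function of $\eta$ is \emph{local} if it depends on finitely many sites. Constants $C$ are independent of $\eps$ unless indicated.

The generator is $L=\eps^{-2}L_m+L_p$, where $L_p$ describes births and deaths and
\[
L_mg(\eta)=\sum_ja_j\bigl(g(\eta^j)-g(\eta)\bigr),\qquad
a_j=D_g(\eta_j-\eta_{j+1})^2+(D_i-D_g)(I_j+I_{j+1}).
\]
Here $\eta^j$ is $\eta$ with sites $j$ and $j+1$ exchanged. The fronts form a countable set. Increases of $x_+$ and decreases of $x_-$ are single lattice steps, which occur at a rate of at most $C_\eps$. Hence the process does not explode, and Dynkin's formula applies to all the functions used below.

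We treat agents and vacancies together, and let $\xi$ stand for $\eta$ or $\zeta$. Define
\begin{align*}
h^\eta_j&=D_g\eta_j+(D_i-D_g)I_j, & P^\eta_j&=D_g\eta_j\eta_{j+1}, & e^\eta_j&=\eta_j\eta_{j+1},\\
h^\zeta_j&=D_g-h_j^\eta, & P^\zeta_j&=D_g\zeta_j\zeta_{j+1}-(D_i-D_g)I_j, & e^\zeta_j&=\zeta_j\zeta_{j+1}+I_j .
\end{align*}
Thus $e^\xi$ counts close pairs. The net reproduction rate of an agent at $j$ is
\[
r_j=\tfrac12\lambda_g\eta_j(\zeta_{j-1}+\zeta_{j+1})+(\kappa-\lambda_g)I_j .
\]
For either choice of $\xi$, the quantities $a_j$, $|h_j^\xi|$, $|r_j|$, $I_j$ and the rate of a birth or death at $j$ are all bounded by
\begin{equation}\label{near}
C(\xi_{j-1}+\xi_j+\xi_{j+1}).
\end{equation}

The first identity says that the current is a discrete gradient:
\begin{equation}\label{grad}
a_j(\xi_j-\xi_{j+1})=h^\xi_j-h^\xi_{j+1}.
\end{equation}
Summation by parts gives, with the plus sign for $\xi=\eta$,
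\begin{equation}\label{lin}
L\Bigl(\eps\sum_j\psi_j\xi_j\Bigr)=\eps\sum_j\bigl(\psi''_jh_j^\xi\pm\psi_jr_j\bigr)+\text{error}.
\end{equation}
The error is $O(\eps)$ for $\psi\in C_c^\infty$, and $O(\eps)\cdot\eps\sum\psi_j\xi_j$ for an exponential $\psi$.

The second identity concerns a discrete $H^{-1}$ norm, a familiar tool in the theory of hydrodynamic limits.

\begin{lemma}\label{Lvir}
Let $\varphi>0$ be smooth with $|\varphi'|,|\varphi''|\le M\varphi$, and suppose that $S=\eps\sum\varphi_j\xi_j$ is finite on fronts. Put
\[
J(x,y)=\varphi(x)\varphi(y)e^{-|x-y|},\qquad J_{j,k}=J(x_j,x_k),\qquad F=\eps^2\sum_{j,k}J_{j,k}\xi_j\xi_k .
\]
Then
\begin{equation}\label{vir}
\eps^{-2}L_mF=2\sum_{j\ne k}(J_{j+1,k}-2J_{j,k}+J_{j-1,k})h^\xi_j\xi_k-4\eps\sum_j\varphi_j^2P_j^\xi+O\Bigl(\eps^2\sum_j\varphi_j^2\xi_j\Bigr).
\end{equation}
Moreover, $0\le F\le S^2$ and $|LF+4\eps\sum\varphi_j^2P^\xi_j|\le CS^2$. The constants depend on $\varphi$ only through $M$.
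\end{lemma}

\begin{proof}
Expanding the quadratic form and using \eqref{grad} gives
\[
\eps^{-2}L_mF=2\sum_{j,k}(J_{j+1,k}-2J_{j,k}+J_{j-1,k})h^\xi_j\xi_k+\sum_ja_j(J_{j,j}+J_{j+1,j+1}-2J_{j,j+1}).
\]
The first bracket equals $-2\eps\varphi_j^2$ when $k=j$, and the second equals $2\eps\varphi_j^2$, both up to $O(\eps^2\varphi_j^2)$. With $\gamma_j=D_g\xi_j+(D_i-D_g)I_j$ we have $a_j=\gamma_j+\gamma_{j+1}-2D_g\xi_j\xi_{j+1}$, and so
\[
h_j^\xi\xi_j-\tfrac12a_j=P_j^\xi+\tfrac12(\gamma_j-\gamma_{j+1}).
\]
Summing the last term by parts proves \eqref{vir}. For $j\ne k$ the second differences are $O(\eps^2\varphi_j\varphi_k)$. A birth or death at $j$ changes $F$ by $O(\eps\varphi_jS+\eps^2\varphi_j^2)$. The final bound now follows from \eqref{near}.
\end{proof}

\subsection{Equilibria of the movement rule}

A \emph{gap} is the number of agents between two successive vacancies. Put $w_0=1$ and $w_k=\theta$ for $k\ge1$. For $0\le s<1$, let $\nu_s$ be the translation invariant probability measure under which the gaps are independent, with probabilities proportional to $w_ks^k$. Let $\nu_1$ be concentrated on the full configuration $\one$.

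The mean gap is $\theta s/((1-s)(1-s+\theta s))$, so the density of $\nu_s$ is $U=U(s)$. Clusters of agents have geometric lengths, so $\nu_s(\eta_0\eta_1)=sU$ and $\nu_s(I_0)=(1-s)^2U$. It follows that
\begin{equation}\label{av}
\nu_s(h^\eta_0)=D_gs,\quad \nu_s(r_0)=R(U),\quad \nu_s(P^\eta_0)=D_gsU,\quad \nu_s(P_0^\zeta)=D_g(1-s)(1-U).
\end{equation}
A gap is at most $1$ with probability $O(1-s)$. Also, $s$ is comparable to $U$, and $1-s$ to $1-U$. Hence
\begin{equation}\label{pairs}
\nu_s(e_0^\xi)\le C\nu_s(P_0^\xi)\le C'\nu_s(\xi_0)^2 .
\end{equation}

Far behind the wave, vacancies are rare and we must average relative to their number. This leads to infinite measures, which the classification of \citet{Y90} does not cover. We extend it using the entropy argument of \citet{HS77}.

\begin{lemma}\label{Leq}
Let $m$ be a translation invariant measure on $\{0,1\}^\Z\setminus\{\one\}$ with $m(\eta_0=0)<\infty$. Suppose that $\int L_mg\,dm=0$ for all local $g$. Then $m=m_0+\int_{[0,1)}\nu_s\,\alpha(ds)$ for some measure $\alpha$, where $m_0$ is carried by configurations with exactly one vacancy.
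\end{lemma}

\begin{proof}
\emph{Step 1: detailed balance.} Let $m_n$ be the restriction of $m$ to configurations with a vacancy in $\{0,\dots,n+1\}$. Its mass is $O(n)$. For a word $\omega$ on $\{1,\dots,n\}$, write $m_n(\omega)$ for the corresponding marginal. Let $G(\omega)$ be the probability on words proportional to $\theta^{-\sum\omega_j\omega_{j+1}}$. Put $H=m_n+G$ and $g=\log(H/G)$. By assumption,
\begin{equation}\label{ent}
\sum_{j=0}^n\int a_j\bigl(g(\eta^j)-g(\eta)\bigr)dm_n=0 .
\end{equation}

For $2\le j\le n-2$ the rate $a_j$ is a function of $\omega$, and $a_jG$ is invariant under $\omega\mapsto\omega^j$. With $A=a_jH$, the $j$th term of \eqref{ent} is therefore
\[
-\frac12\sum_{\omega:\,a_j>0}\bigl(A(\omega)-A(\omega^j)\bigr)\log\frac{A(\omega)}{A(\omega^j)}\le-\frac{d_{n,j}^2}{C},\qquad
d_{n,j}:=\sum_\omega\bigl|(a_jm_n)(\omega)-(a_jm_n)(\omega^j)\bigr|.
\]
We used $(y-z)\log(y/z)\ge(y-z)^2/(y+z)$, the Cauchy--Schwarz inequality and $\sum A\le C$.

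Consider one of the four remaining bonds. The set $\{a_j>0\}$ has mass at most $C$. On it, the exchange acts on $\omega$ as a bijection $\sigma$ that changes $G$ by a bounded factor. Since $\log y\le\sqrt y$, the corresponding term is at most
\[
C+C\Bigl(\sum_\omega m_n(\omega)\frac{H(\sigma\omega)}{H(\omega)}\Bigr)^{1/2}\le C\sqrt n .
\]
Thus $\sum_jd_{n,j}^2\le C\sqrt n$.

Fix $k\ge1$. For $k<j<n-k$, translation invariance shows that $d_{n,j}$ is at least the total variation distance between $a_0m$ and its image under $\eta\mapsto\eta^0$, both observed on the sites $-k,\dots,k+1$. Letting $n\to\infty$ shows that this distance is zero. Hence each measure $a_jm$ is invariant under $\eta\mapsto\eta^j$.

\emph{Step 2: no last vacancy.} Let $E_k$ be the event that the last two vacancies are at $0$ and $k$. The $E_k$ are disjoint subsets of $\{\eta_0=0\}$. Step 1 gives $m(E_k)=\theta\,m(E_1)$ for all $k\ge2$, so these masses vanish. The same argument applies on the left. Hence almost every configuration with at least two vacancies has infinitely many in both directions.

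\emph{Step 3: the gaps.} Restrict this part of $m$ to $\{\eta_0=0\}$. We obtain a finite measure under which the sequence of gaps $(k_i)_{i\in\Z}$ is stationary, and which determines this part of $m$. Let $k_1,k_2,\dots$ be the gaps to the right of $0$. By Step 1, for $i\ge1$ the measure divided by $w_{k_i}w_{k_{i+1}}$ is unchanged when one unit passes from $k_i$ to $k_{i+1}$. In particular $k_1,k_2,\dots$ are exchangeable.

By de Finetti's theorem, they are independent given their limiting empirical distribution $(p_k)$. Transfers do not change $(p_k)$, so the same relation holds conditionally on it. Thus $q_k=p_k/w_k$ satisfies $q_{k+1}q_l=q_kq_{l+1}$ for all $k,l\ge0$. This forces $q_0>0$ and $q_k=q_0s^k$ with $s<1$.
\end{proof}

For a finite measure, translation invariance gives $m_0=0$. Hence every translation invariant probability measure that is stationary for $L_m$ is a mixture of the $\nu_s$, $s\in[0,1]$.

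\subsection{Convergence on bounded time intervals}

We use the following standard facts about \eqref{pde} \citep{LSU68}. For measurable $u_0$ with values in $[0,1]$ there is a solution with values in $[0,1]$. It is smooth for $t>0$, it obeys the comparison principle, and its derivatives are bounded on $t\ge1$ independently of $u_0$.

Both $v=u$ and $v=1-u$ solve linear uniformly parabolic equations in divergence form with bounded coefficients. The bounds of \citet{A68} therefore give, for $0<t\le T$,
\begin{equation}\label{gauss}
\frac1{C_T\sqrt t}\int e^{-C_T(x-y)^2/t}v(y,0)\,dy\le v(x,t)\le\frac{C_T}{\sqrt t}\int e^{-(x-y)^2/(C_Tt)}v(y,0)\,dy .
\end{equation}
The solution is unique among weakly continuous distributional solutions with values in $[0,1]$. Indeed, if $z$ is $\operatorname{sech}x$ times the difference of two of them, then
\[
\tfrac12\tfrac d{dt}\|z\|^2_{H^{-1}}\le-(\min D)\|z\|_{L^2}^2+C\|z\|_{L^2}\|z\|_{H^{-1}}\le C\|z\|^2_{H^{-1}} .
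\]

We give the set of measurable functions from $\R$ to $[0,1]$ the weak-$*$ topology, in which it is compact and metrisable.

\begin{lemma}\label{Lhyd}
Let $\eps\to0$ along a sequence, and let the initial fronts converge to $u_0$. Let $u$ solve \eqref{pde} with datum $u_0$. Then, in probability, $\eta(\cdot,t)\to u(\cdot,t)$ locally uniformly in $t$, and
\[
\int_0^\infty\eps\sum_j\psi(x_j,t)\,g(\tau_j\eta(t))\,dt\to\iint\psi\,\nu_{s(u)}(g)\,dx\,dt
\]
for every local $g$ and every compactly supported Riemann integrable $\psi$.
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty$, the process $\eps\sum\psi_j\eta_j(t)$ has bounded drift by \eqref{lin}, and quadratic variation $O(\eps)$. Hence the paths $\eta(\cdot,t)$ are tight, with continuous limits. The random measures
\[
\mathcal M^\eps=\eps\sum_j\delta_{x_j}(dx)\,\delta_{\tau_j\eta(t)}(d\omega)\,dt
\]
are tight in the vague topology. Pass to a subsequence and a Skorokhod representation. The limit consists of a path $u$ and a measure $dx\,dt\,m_{x,t}(d\omega)$, where $m_{x,t}$ is a translation invariant probability measure with density $u(x,t)$.

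Apply Dynkin's formula to $\eps^3\sum\psi(x_j,t)g(\tau_j\eta)$, with $\psi$ smooth and compactly supported. The martingale has quadratic variation $O(\eps^3)$, so $\int\psi L_mg\,d\mathcal M^\eps\to0$. By Lemma~\ref{Leq}, $m_{x,t}=\int\nu_s\,\alpha_{x,t}(ds)$ for almost all $(x,t)$, where $\alpha_{x,t}$ is a probability measure on $[0,1]$. Let $\bar h,\bar r,\bar P$ be the means of $h^\eta_0,r_0,P^\eta_0$ under $m_{x,t}$. By \eqref{lin},
\begin{equation}\label{weak}
u_t=\bar h_{xx}+\bar r,\qquad u(\cdot,0)=u_0 .
\end{equation}

Next, apply Lemma~\ref{Lvir} with $\xi=\eta$ and $\varphi^2=\operatorname{sech}^2x+\psi$, where $0\le\psi\in C_c^\infty$. The martingale part of $F$ has quadratic variation $O(\eps)$. Let $J_{xx}$ denote the derivative taken off the diagonal. The functions $J(x,\cdot)$ and $J_{xx}(x,\cdot)$ form a relatively compact subset of $L^1$. Their integrals against $\eta(\cdot,t)$ therefore converge uniformly in $x$ and locally uniformly in $t$, and they are bounded by $C\varphi(x)$. We can thus pass to the limit in \eqref{vir} and in $L_pF$, and obtain
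\[
\frac d{dt}\iint J\,u(x)u(y)\,dx\,dy=2\iint\bigl(J_{xx}\bar h(x)+J\bar r(x)\bigr)u(y)\,dx\,dy-4\int\varphi^2\bar P\,dx .
\]

The double integral on the left is $2\|\varphi u\|_{H^{-1}}^2$. Since $\varphi u$ is bounded in $L^2$ and $(\varphi u)_t$ in $H^{-2}$, we can also differentiate it using \eqref{weak}. The distributional second derivative of $J$ is $J_{xx}-2\varphi^2\delta(x-y)$, so we get the same formula with $u\bar h$ in place of $\bar P$. As $\psi$ is arbitrary, $\bar P=u\bar h$ almost everywhere.

By \eqref{av}, this says that $s$ and $U(s)$ are uncorrelated under $\alpha_{x,t}$. Since $U$ is strictly increasing, $\alpha_{x,t}$ is a point mass. Thus $m_{x,t}=\nu_{s(u)}$, and \eqref{weak} is \eqref{pde}. Uniqueness completes the proof.
\end{proof}

\section{Phase plane analysis}\label{S3}

\subsection{Sub- and supersolutions}

Let $f=DR$. Along a decreasing wave of speed $c$, the flux $p=-D(u)u_x$, regarded as a function of $u$, satisfies
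\begin{equation}\label{pp}
p'+f/p=c .
\end{equation}
This is also the phase plane equation of $u_t=u_{xx}+f(u)$. We have $f'(0)=D_i\kappa$ and $f'(1)=-D_g\lambda_g$. The function $f$ is positive on $(0,1)$ if $\kappa\ge0$, and changes sign once if $\kappa<0$.

We recall the classical results of \citet{AW78} and \citet{FM77}. There is a smallest $c=\cd$ for which \eqref{pp} has a solution $\pd$ that is positive on $(0,1)$ and vanishes at both ends. This solution is unique and lies in $C^1[0,1]$. Its slope $q$ at an end point solves $q^2-\cd q+f'=0$. If $\kappa\ge0$, then $\cd>0$ and $\cd\ge2\sqrt{D_i\kappa}$. In all cases $\cd\int_0^1\pd=\int_0^1f$.

\begin{lemma}\label{Lpp}
\begin{enumerate}
\item[(a)] For $c>\cd$, \eqref{pp} has a solution with $p_c>\pd$ on $(0,1]$ and $p_c=D_i\mu u+O(u^2)$ at $0$, where $\mu>0$ and $D_i\mu^2+\kappa=\mu c$.
\item[(b)] For $c<\cd$, \eqref{pp} has a solution with $p_c>\pd$ on $[0,1)$ and $p_c=D_g\mu(u-1)+O((u-1)^2)$ at $1$, where $\mu<0$ and $D_g\mu^2-\lambda_g=\mu c$.
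\item[(c)] Let $u$ solve \eqref{pde}. Put $v=u$ in case (a) and $v=1-u$ in case (b). If $\int e^{\mu x}v(x,0)\,dx\le2$, then $\int e^{\mu x}v(x,t)^2dx\le Ce^{\mu ct}$ for all $t\ge0$, with $C$ independent of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the desingularised system $\dot u=-p$, $\dot p=f(u)-cp$. In case (a), take the strong stable manifold of $(0,0)$, whose slope is the larger root of $q^2-cq+f'(0)=0$. In case (b), take the unstable manifold of $(1,0)$. Both slopes increase strictly with $c$, so $p_c>\pd$ near the starting point. Now
\[
(p_c-\pd)'=c-\cd+\frac{f}{p_c\pd}(p_c-\pd),
\]
so the difference cannot return to zero inside $(0,1)$. In case (a) it is increasing near $1$, where $f>0$, and hence $p_c(1)>0$. In case (b), $p_c(0)=0$ would contradict the minimality of $\cd$.

In case (a) the corresponding profile reaches $1$ at a finite point. Extended by $1$, it is a supersolution travelling at speed $c$. In case (b) the profile reaches $0$ at a finite point and, extended by $0$, is a subsolution. At the other end, each profile differs from its limit by a quantity comparable to $e^{-\mu(x-ct)}$.

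By \eqref{gauss}, $\int e^{\mu x}v\,dx\le C$ for $t\le1$, and $v(x,1)\le Ce^{-\mu x}$. Comparison with a fixed translate of the profile gives $v\le\min(1,Ce^{-\mu(x-ct)})$ for $t\ge1$. This proves (c).
\end{proof}

\subsection{The slowest wave minimises the growth rate}

In this subsection $\kappa>0$, so that $R(u)\ge u(1-u)/C$. We first show that, in the long run, no solution is steeper than $\hat u$.

\begin{lemma}\label{Lsteep}
Every solution of \eqref{pde} satisfies $\limsup_{t\to\infty}\sup_x\bigl(-\Phi(u)_x-\pd(u)\bigr)\le0$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of solutions defined for all $t\in\R$ with values in $[0,1]$. It is translation invariant and compact in $C^\infty_{\rm loc}$. By compactness, it suffices to show that $-\Phi(v)_x\le\pd(v)$ for all $v\in\mathcal E$.

For $\sigma>0$, solve
\[
q_\sigma'+f/q_\sigma=\cd-\sigma(1+u),\qquad q_\sigma(1)=\sigma,
\]
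towards the left. The difference $q_\sigma-p_{\cd-\sigma}$ is positive at $1$, and would have derivative $-\sigma u<0$ at a zero in $(0,1)$. So it has no such zero, and $q_\sigma>\pd$ on $[0,1]$. Since $f\ge0$, we get $(q_\sigma-\pd)'\ge-2\sigma$, and hence $q_\sigma\le\pd+3\sigma$. For $\sigma\ge\cd$ the function $q_\sigma$ decreases, so $q_\sigma\ge\sigma$.

The maximum of $(-\Phi(v)_x-q_\sigma(v))(0,0)$ over $v\in\mathcal E$ is therefore continuous in $\sigma>0$, and negative for large $\sigma$. Suppose that it is zero for some $\sigma$, and let $v$ attain it. Then $v_x(0,0)<0$, so locally $-\Phi(v)_x=\tilde p(v,t)$ for a smooth function $\tilde p(u,t)$. Differentiating \eqref{pde} gives
\[
D\tilde p_t=\tilde p^{\,2}\,(\tilde p_u+f/\tilde p)_u .
\]
The function $\tilde p-q_\sigma$ has a local maximum equal to zero. At this point the left side vanishes, while the right side is at most $-\sigma q_\sigma^2$. This is a contradiction. The maximum is thus negative for all $\sigma>0$, and we let $\sigma\to0$.
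\end{proof}

Let $\mathcal K$ be the set of initial data with $\int_0^1u_0=\frac12$ and $\int_x^{x+1}u_0\le\frac12$ for all $x\ge0$. Let $B(t)=\int R(u(x,t))\,dx\in[0,\infty]$ be the total growth rate.

\begin{lemma}\label{Lprod}
If $u_0\in\mathcal K$, then $\liminf_{t\to\infty}B(t)\ge\cd$. If $B(t_k)\to\cd$ for a sequence $t_k\to\infty$, then $\inf_y\|u(\cdot+y,t_k)-\hat u\|_{L^1}\to0$.
\end{lemma}

\begin{proof}
First, $u\to1$ locally uniformly, by the argument of \citet{AW78}. Indeed, a low and wide cosine arch in the variable $\Phi$ is a stationary subsolution below $u(\cdot,1)$. The solution starting from it increases to a steady state. There $\Phi$ is concave and bounded, so this state is the constant $1$.

If $t\ge1$ and $B(t)<\infty$, the gradient bound shows that $u(x,t)$ tends to $0$ or $1$ as $x\to\infty$. The limit is $0$, by the lower bound \eqref{gauss} for $1-u$ and the definition of $\mathcal K$.

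Put $\Psi(u)=\int_0^uf/\pd=\cd u-\pd(u)$. For $\delta>0$ and large $t$, Lemma~\ref{Lsteep} gives $R(u)\ge-f(u)u_x/(\pd(u)+\delta)$. Hence, uniformly in $y<z$,
\begin{equation}\label{Psi}
\int_y^zR(u)\,dx\ge\Psi(u(y,t))-\Psi(u(z,t))-o(1)\qquad\text{as }t\to\infty .
\end{equation}
Taking $y=0$ and $z\to\infty$ proves the first claim, since $\Psi(1)=\cd$.

For the second claim, choose $y_k>0$ with $u(y_k,t_k)=\frac12$. Then $y_k\to\infty$. Let $v$ be a $C^1_{\rm loc}$ limit point of $u(\cdot+y_k,t_k)$. Applying \eqref{Psi} on $[0,y_k-A]$ and on $[y_k+A,\infty)$ gives
\[
\int_{-A}^AR(v)\,dx\le\Psi(v(-A))-\Psi(v(A))\qquad\text{for all }A>0 .
\]
However, $R(v)\ge-\Psi(v)_x$ by Lemma~\ref{Lsteep}. So equality holds, and $-D(v)v_x=\pd(v)$ wherever $0<v<1$. Thus $v$ is a translate of $\hat u$.

Since $\int R(\hat u)=\cd$, the integral of $R(u(\cdot,t_k))$ over $|x-y_k|>A$ tends to zero as $k\to\infty$ and then $A\to\infty$. By the gradient bound, $u(\cdot,t_k)$ cannot take the value $\frac12$ in that region. Hence $u\le CR(u)$ on its right part and $1-u\le CR(u)$ on its left part. This gives convergence in $L^1$.
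\end{proof}

\subsection{Logistic kinetics}\label{S33}

We now prove Theorem~\ref{T1}(iv). Here $R=\lambda u(1-s)$, $\Phi=D_iuN(s)$ and $N=1+(\theta-1)s(2-s)$. For $\mu_*=\sqrt{\lambda/D_i}$ and $\theta\le\frac32$,
\[
\mu_*^2\Phi+R=\lambda u\,(N+1-s)\le2\lambda u .
\]
The solution with $u_0=1_{x<0}$ therefore satisfies $\int e^{\mu_*x}u\,dx\le Ce^{2\lambda t}$. For every $c<\cd$ it lies above a translate of the subsolution of Lemma~\ref{Lpp}(b), so $\mu_*c\le2\lambda$. Hence $\cd\le c^*$. The reverse inequality was recalled above.

If $\theta<1$, then $N>\theta$ and $s(u)>u$ on $(0,1)$. Consequently
\begin{equation}\label{wide}
\lambda\int\hat u(1-\hat u)\,dx>\int R(\hat u)\,dx=c^* .
\end{equation}
For a mean-field wave of speed $c^*$, integrating the wave equation shows that the left side would equal $c^*$. This proves (iv).

\section{Selection of the wave speed}\label{S4}

Let $\kappa\in\R$. Fix $c\ne\cd$, and let $\mu$ be as in Lemma~\ref{Lpp}. Take $\xi=\eta$ if $c>\cd$ and $\xi=\zeta$ if $c<\cd$. In both cases
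\[
W=\eps\sum_je^{\mu x_j}\xi_j
\]
is finite on fronts. Up to errors $O(e^\xi_{j-1}+e^\xi_j)$, we have $h^\eta_j=D_i\eta_j$ and $r_j=\kappa\eta_j$ in the first case. In the second case, $h^\zeta_j=D_g\zeta_j$ and $r_j=\frac12\lambda_g(\zeta_{j-1}+\zeta_{j+1})$, up to such errors. So \eqref{lin} and the equation for $\mu$ give
\begin{equation}\label{LW}
LW\le(\mu c+C\eps)W+C\eps\sum_je^{\mu x_j}e_j^\xi .
\end{equation}
By \eqref{near}, the quadratic variation of $W$ grows at a rate of at most $C\eps^2\sum e^{2\mu x_j}\xi_j\le CW^2$. Hence
\begin{equation}\label{LW2}
LW\le CW,\qquad L(W^2)\le CW^2 .
\end{equation}

Lemma~\ref{Lhyd} controls the last term of \eqref{LW} only on bounded sets. The next lemma controls the region where the weight is large.

\begin{lemma}\label{Ldil}
Let $\eps\to0$ along a sequence, with initial fronts satisfying $W(0)\le2$. For all $T,A>0$,
\[
\limsup_{\eps\to0}\E\int_0^T\eps\sum_{\mu x_j\ge A}e^{\mu x_j}e_j^\xi\,dt\le C_Te^{-A}.
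\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{Lvir} with $\varphi=e^{\mu x}(e^{\mu x}+e^A)^{-1/2}$, for which $M$ is independent of $A$. We have $S\le e^{-A/2}W$. Dynkin's formula for $F$ and \eqref{LW2} give
\begin{equation}\label{Pbound}
\E\int_0^T\eps\sum_j\varphi_j^2P^\xi_j\,dt\le C_Te^{-A}.
\end{equation}
Since $\varphi^2\ge\frac12e^{\mu x}$ for $\mu x\ge A$, and $P^\eta=D_ge^\eta$, this proves the lemma for $\xi=\eta$.

The function $P^\zeta$ has no sign when $D_i>D_g$, so vacancies need a further argument. Consider the measures
\[
m^\eps=\E\int_0^T\eps\sum_j\varphi_j^2\,\delta_{\tau_j\eta(t)}\,dt\qquad\text{on }\{0,1\}^\Z\setminus\{\one\}.
\]
Since $\varphi^2\le e^{\mu x}$, we have $m^\eps(\eta_k=0)\le C_{T,k}$ for every $k$. Any subsequence therefore has a further subsequence that converges vaguely to some $m$. In other words, $\int g\,dm^\eps\to\int g\,dm$ for all local $g$ with $g(\one)=0$.

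The limit is translation invariant, because $\varphi_{j+1}^2=(1+O(\eps))\varphi_j^2$. For such a $g$, both $\eps\sum\varphi_j^2g(\tau_j\eta)$ and its image under $L_p$ are $O(W)$. Dynkin's formula then gives $\int L_mg\,dm^\eps=O(\eps^2)$. So Lemma~\ref{Leq} applies to $m$.

Both $e^\zeta_0$ and $P_0^\zeta$ vanish on configurations with a single vacancy. Hence \eqref{pairs} and \eqref{Pbound} give
\[
\int e_0^\zeta\,dm\le C\int P_0^\zeta\,dm\le C_Te^{-A},
\]
which proves the lemma.
\end{proof}

\begin{lemma}\label{Lstep}
For every $\delta>0$ there is a $T>0$ such that, for all small $\eps$ and all initial fronts,
\[
\E W(T)\le e^{(\mu c+\delta)T}W(0).
\]
\end{lemma}

\begin{proof}
A lattice translation multiplies both sides by the same factor, so we may assume that $1\le W(0)\le2$. Fix $T$ and take any sequence of such fronts with $\eps\to0$. Along a subsequence they converge to some $u_0$. The corresponding $v$ satisfies the hypothesis of Lemma~\ref{Lpp}(c). By \eqref{LW},
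\[
\E W(T)\le2e^{(\mu c+C\eps)T}+C\int_0^Te^{(\mu c+C\eps)(T-t)}\,\E\Bigl[\eps\sum_je^{\mu x_j}e_j^\xi\Bigr]dt .
\]
Split the sum into three parts. The part with $\mu x_j\le-A$ contributes at most $C_Te^{-A}$, since $e^\xi_j$ is bounded. Lemma~\ref{Ldil} bounds the part with $\mu x_j\ge A$. To the remaining part we apply Lemma~\ref{Lhyd} and \eqref{pairs}. Letting $\eps\to0$ and then $A\to\infty$ gives
\[
\limsup_{\eps\to0}\E W(T)\le2e^{\mu cT}+C\int_0^Te^{\mu c(T-t)}\int e^{\mu x}v^2\,dx\,dt\le C_0(1+T)e^{\mu cT}.
\]
The constant $C_0$ depends neither on $T$ nor on the sequence. Choose $T$ with $C_0(1+T)<e^{\delta T}$. Then no sequence with $\eps\to0$ can violate the claim.
\end{proof}

By the Markov property, $\E W(nT)\le e^{(\mu c+\delta)nT}W(0)$ for all $n$. By \eqref{LW2}, $e^{-Ct}W(t)$ is a supermartingale. The maximal inequality on each interval $[nT,(n+1)T]$ and the Borel--Cantelli lemma give
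\[
\limsup_{t\to\infty}t^{-1}\log W(t)\le\mu c+\delta\qquad\text{almost surely.}
\]
If $c>\cd$, then $W\ge\eps e^{\mu x_+}$ with $\mu>0$, so $\limsup x_+/t\le c+\delta/\mu$. If $c<\cd$, then $W\ge\eps e^{\mu x_-}$ with $\mu<0$, so $\liminf x_-/t\ge c-\delta/|\mu|$. We take $c$ close to $\cd$ on either side, and then $\delta$ small. Theorem~\ref{T2} follows.

\section{The stochastic travelling wave}\label{S5}

From now on $\kappa>0$. Then $r_j\ge\min(\kappa,\lambda_g/2)$ if $j$ is an end point of a cluster of agents, and $r_j=0$ otherwise. Let $\mathcal N=\sum\eta_j\zeta_{j+1}$ be the number of clusters. We have
\begin{equation}\label{LX}
LX=\eps\sum_jr_j\ge\eps\mathcal N/C .
\end{equation}

\subsection{Existence and stability}

We deduce positive recurrence from a bound on $\mathcal N$. Bounds on the number of boundaries play a similar role for voter model interfaces \citep{SSY18}.

Start from any front. Since $X\le x_++\eps$, the mean of $X(t)$ grows at most linearly. By \eqref{LX}, $t^{-1}\int_0^t\E\mathcal N$ is bounded for $t\ge1$. Choose $t_n\to\infty$ with $\E\mathcal N(t_n)$ bounded. Let $m$ be a vague limit point of
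\[
\frac1{t_n}\E\int_0^{t_n}\sum_j\delta_{\tau_j\eta(t)}\,dt
\]
on the set of nonconstant configurations. Write $m(10)$ for the mass of $\{\eta_0=1,\eta_1=0\}$, and similarly for other words. Then $m$ is translation invariant, and $m(10)=1+m(01)<\infty$. If $g$ is local and vanishes on both constant configurations, then $|\sum g(\tau_j\eta)|\le C\mathcal N$ on fronts. Dynkin's formula therefore gives $\int Lg\,dm=0$.

We first check that $m$ charges the fronts. Let $\mathcal A_+$ and $\mathcal A_-$ be the sets of configurations that have a rightmost, respectively leftmost, agent at $0$. Then
\[
m(10)=m(\mathcal A_+)+\sum_{k\ge1}m(10^k1),\qquad m(01)=m(\mathcal A_-)+\sum_{k\ge1}m(10^k1),
\]
so $m(\mathcal A_+)=1+m(\mathcal A_-)$. Translation invariance gives $\int_{\mathcal A_+}\mathcal N\,dm\le m(10)$. Hence almost every configuration in $\mathcal A_+$ is a front or has finitely many agents. Those of the second kind have mass at most $m(\mathcal A_-)$. Thus $\pi(\eta)=m(\{\eta\})$ defines a nonzero measure on fronts modulo translations, with $\sum\pi\mathcal N<\infty$.

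Next we show that $\pi$ is stationary. Let $\Lambda(\eta',\eta)$ be the transition rates and $\Lambda(\eta)\le C_\eps\mathcal N(\eta)$ the total rate. Fix a front $\eta$, and let $g_n$ be the indicator of agreement with $\eta$ on the sites $-n,\dots,n$. For large $n$, the sets $\{g_n=1\}$ have finite mass and decrease to $\{\eta\}$. On them $Lg_n$ is bounded uniformly in $n$, and elsewhere $Lg_n\ge0$. Letting $n\to\infty$ in $\int Lg_n\,dm=0$ and using Fatou's lemma gives
\[
\sum_{\eta'}\pi(\eta')\Lambda(\eta',\eta)\le\pi(\eta)\Lambda(\eta).
\]
Summed over $\eta$ modulo translations, both sides have the same finite total. So equality holds for every $\eta$.

The chain modulo translations is irreducible, because jumps can be reversed and lead from any front to a step. It is non-explosive and has a finite invariant measure, so it is positive recurrent. It therefore converges in total variation to its unique stationary distribution $\pi_\eps$, which is $\pi$ normalised \citep[Sections 3.5 and 3.6]{N97}.

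Since $\pi_\eps(\Lambda)<\infty$, the number of transitions between successive returns to a step has finite mean. At these returns $x_-=X=x_++\eps$. A transition changes $X$, increases $x_+$ or decreases $x_-$ by at most $\eps$. The law of large numbers for the cycles shows that $X/t$ and $x_\pm/t$ converge almost surely to
\begin{equation}\label{speed}
c_\eps=\pi_\eps\Bigl(\eps\sum_jr_j\Bigr).
\end{equation}
This proves Theorem~\ref{T1}(i). Part (ii) now follows from Theorem~\ref{T2}.

\subsection{Selection of the shape}

By \eqref{speed} and part (ii), the stationary front grows at nearly the smallest rate that Lemma~\ref{Lprod} allows. This will identify its shape locally. To exclude distant colonies of agents or vacancies, we show that any such colony must contribute to the growth rate.

\begin{lemma}\label{LQ}
Let $0<\varphi\le1$ with $|\varphi'|,|\varphi''|\le\varphi/10$, let $J$ be as in Lemma~\ref{Lvir}, and put $Q=\eps^2\sum_{j,k}J_{j,k}\eta_j\zeta_k$. For $\eps\le1/4$ and every initial front,
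\[
Q(0)\le C\int_0^\infty e^{-D_gt}\,\E\Bigl[\eps\sum_j\varphi_j^2r_j(t)\Bigr]dt ,
\]
with $C$ independent of $\varphi$.
\end{lemma}

\begin{proof}
Write $L_m=D_gL_1+(D_i-D_g)L_2$. Here $L_1$ exchanges each pair of neighbouring sites at rate one, and $L_2$ moves each isolated agent to either side at rate one.

The operator $L_1$ acts on $Q$ by stirring the two indices of $J$. For $|j-k|\ge2$, it replaces $J_{j,k}$ by the sum of its second differences in $j$ and in $k$. This sum is at least $\eps^2J_{j,k}$, since $J_{xx},J_{yy}\ge0.7J$ off the diagonal. For $|j-k|=1$, it replaces $J_{j,k}$ by $O(\eps\varphi_j^2)$, and these terms occur only at ends of clusters.

For $L_2$, let $\eta^\circ$ be obtained by removing an isolated agent at $j$. Inserting it at $l\in\{j-1,j,j+1\}$ increases $Q$ by
\[
\eps^2\sum_{k\ne l}J_{l,k}(1-2\eta^\circ_k).
\]
The second difference of this sum in $l$ is $O(\eps\varphi_j^2)$. Indeed, each term with $|k-j|\ge2$ contributes $O(\eps^2J_{j,k})$, and the two other terms are both $\varphi_j^2(1+O(\eps))$.

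Finally, a birth or death near $j$ changes $Q$ by $O(\eps\varphi_j^2)$, and also occurs only at the end of a cluster. Altogether,
\[
LQ\ge D_gQ-C\eps\sum_j\varphi_j^2r_j .
\]
Since $Q\le C(2+x_+-x_-)$, its mean grows at most linearly in $t$. The lemma follows from Dynkin's formula for $e^{-D_gt}Q$.
\end{proof}

Start the process from $\pi_\eps$. Translate it so that, at time $0$, the largest $x$ with $\int_x^{x+1}\eta=\frac12$ lies in $(-\eps,0]$. It suffices to prove (iii) along a subsequence of any given sequence $\eps\to0$. We may thus assume that $\eta(\cdot,0)$ converges in law to a random $u_0\in\mathcal K$. By Lemma~\ref{Lhyd} and a Skorokhod representation of the initial data, the process converges in law to the solution $u$ with datum $u_0$.

By stationarity, $\E[\eps\sum r_j(t)]=c_\eps\to\cd$ for every $t$. Since $r_j\ge0$, Lemma~\ref{Lhyd} and monotone convergence give $\E B(t)\le\cd$ for $t>0$. By Lemma~\ref{Lprod}, $\E(\cd-B(t))_+\to0$. Together these show that $\E|B(t)-\cd|\to0$. The second part of Lemma~\ref{Lprod}, applied along almost surely convergent subsequences, gives
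\begin{equation}\label{local}
\inf_y\|u(\cdot,T)-\hat u(\cdot-y)\|_{L^1}\to0\quad\text{in probability as }T\to\infty .
\end{equation}

Let $Q_A$ be the function of Lemma~\ref{LQ} for the admissible weight
\[
\varphi_A(x)=\frac{\cosh(x/20)}{A+\cosh(x/20)} .
\]
The function $1-\varphi_A^2$ decays exponentially in $x$, so Lemma~\ref{Lhyd} applies to it after truncation. Using Lemma~\ref{LQ} at time $T$, we find
\[
\limsup_{\eps\to0}\E Q_A(T)\le C\int_0^\infty e^{-D_gt}\Bigl(\cd-\E\int(1-\varphi_A^2)R(u(x,T+t))\,dx\Bigr)dt .
\]
As $A\to\infty$ the right side decreases to $C\int_0^\infty e^{-D_gt}(\cd-\E B(T+t))\,dt$, which tends to zero as $T\to\infty$.

Fix a small $\delta>0$. Choose $T$ and then $A$ so that $\limsup_\eps\E Q_A(T)<\delta^2$, and so that the infimum in \eqref{local} is less than $\delta$ with probability greater than $1-\delta$. For $\ell>0$, let $\mathcal O_\ell$ be the set of profiles $v$ for which some $y$ satisfies
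\begin{gather*}
\int_\ell^\infty\hat u(x-y)\,dx+\int_{-\infty}^{-\ell}(1-\hat u(x-y))\,dx<\delta,\\
\sup_{|z|,|z'|\le\ell+1}\Bigl|\int_z^{z'}(v(x)-\hat u(x-y))\,dx\Bigr|<\delta .
\end{gather*}
This set is weak-$*$ open. Choose $\ell$ so large that $\varphi_A\ge\frac12$ for $|x|\ge\ell-1$, and that $u(\cdot,T)\in\mathcal O_\ell$ with probability greater than $1-\delta$. For small $\eps$, with probability at least $1-2\delta$, the front $\eta=\eta(\cdot,T)$ lies in $\mathcal O_\ell$ and satisfies $Q_A\le\delta$.

On this event put $\rho_k=\int_{\ell+k}^{\ell+k+1}\eta$. Then $\rho_0\le2\delta$ and
\[
\sum_{k\ge0}(\rho_k+\rho_{k+1})(1-\rho_k)\le CQ_A\le C\delta ,
\]
with an absolute constant $C$. By induction, $\rho_k\le\frac12$ for all $k$, and hence $\int_\ell^\infty\eta\le C\delta$. In the same way, $\int_{-\infty}^{-\ell}(1-\eta)\le C\delta$.

The integral of $\eta-\hat u(\cdot-y)$ over any interval is therefore $O(\delta)$. Taking the whole line gives $|X-y|\le C\delta$. Since $\|\hat u(\cdot-y)-\hat u(\cdot-X)\|_{L^1}=|X-y|$, we may replace $y$ by $X$. Modulo translations $\eta(\cdot,T)$ has law $\pi_\eps$, and $\delta$ was arbitrary. This proves (iii), and with it Theorem~\ref{T1}.

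\section{Summary and future work}\label{S6}

\subsection{Summary of results}

The continuum limit of the agent-based model is the uniformly parabolic equation \eqref{pde}. The negative diffusivity in \eqref{mf} comes from assigning probability $u^2$ to a pair of adjacent agents, whereas the correct value is $u\,s(u)$. Equation \eqref{pde} also governs the model over infinite times. It gives the limiting front speed for all the parameter values considered, and the limiting shape whenever $\lambda_i>K_i$. No regularisation or shock selection rule enters.

In the setting of \citet{LHMS20}, the limiting speed is exactly $c^*=2\sqrt{\lambda D_i}$. This supports their conclusion that the isolated agents set the pace of the invasion. By \eqref{wide}, however, the true front is strictly wider than the mean-field wave when width is measured by $\int u(1-u)\,dx$.

\subsection{Pushed fronts}

Theorem~\ref{T1} also covers fronts that outrun the linear speed. For logistic kinetics and $\theta\ge1$ we have $U(s)\ge s$. Also $\pd\le\cd u$, by \eqref{pp}. Hence
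\[
\tfrac12(\cd)^2\ge\cd\int_0^1\pd\,du=D_g\int_0^1R(U(s))\,ds\ge\tfrac16\lambda D_g ,
\]
and $\cd>c^*$ when $D_g>12D_i$. We have not determined where the transition occurs.

\subsection{Allee kinetics}

For $\kappa<0$, the sign of $\cd$ is that of $\int_0^1f\,du$, and hence that of
\[
\int_0^1\frac{s(1-s)\bigl(\lambda_gs+\kappa(1-s)\bigr)}{N(s)}\,ds .
\]
By Theorem~\ref{T2}, for small $\eps$ the population invades if this integral is positive and retreats if it is negative.

If $D_i\ge D_g$, then $1/N$ is nondecreasing, so the integral is positive whenever $\lambda_g>K_i-\lambda_i$. This holds for $D_i=0.25$, $D_g=0.05$, $\lambda_i=0.4$, $\lambda_g=0.2$ and $K_i=0.5$. For these values, \citet{LHSW21} computed a shock-fronted wave of the mean-field equation with speed $-0.0127$. The agents therefore advance in a case where the simulated mean-field front retreats.

\subsection{Open problems}

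For $\kappa\le0$ we have determined the limiting speed, but neither the existence nor the shape of a stationary front. If grouped agents can die, the wake is no longer absorbing and needs a different estimate. In higher dimensions the current is still a gradient, but the description of the equilibria by gaps is lost. Finally, our stability result concerns the stochastic wave. We have not addressed the point spectrum of the mean-field waves.

\end{document}
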